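\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Fluctuation Theorem Uncertainty Relations for Free Fermions and Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The detailed fluctuation theorem bounds the relative variance of every
time-antisymmetric observable from below. The best bound that follows from the
theorem alone is known, and it decays as $e^{-\av{\sigma}}$ with the mean entropy
production $\av{\sigma}$. We show that the exponent is halved whenever the
generating function of $\sigma$ is nonnegative on its symmetry line. The relative
variance is then at least $1/(e^{\av{\sigma}/2}-1)$, which is strictly stronger
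than the best general bound at every $\av{\sigma}>0$. We prove that free fermions
with real, time-symmetric Hamiltonians have this property, for any number of
modes, coupling strength, and duration. For these systems the new bound is within
a factor of two of the optimum, and for their currents we find the optimum
exactly. For bosons with quadratic Hamiltonians, we obtain the optimal bound for
arbitrary antisymmetric observables. The optimal decay exponents are $1$ for
interacting particles, $1/2$ for free fermions, and $1/4$ for free bosons.
\end{abstract}
\maketitle

\emph{Introduction.}---Precision in a small system has to be paid for with
dissipation. The thermodynamic uncertainty relation (TUR) makes this quantitative
for currents in Markov steady states, whose relative variance is at least
$2/\av{\sigma}$ \cite{Barato,Gingrich}. Hasegawa and Van Vu \cite{HV}, building on
Ref.~\cite{Merhav}, showed that a trade-off follows from the detailed fluctuation
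theorem alone. Their fluctuation theorem uncertainty relation (FTUR),
\begin{equation}
\frac{\Var[\phi]}{\av{\phi}^{2}}\ge\frac{2}{e^{\av{\sigma}}-1},
\label{eq:FTUR}
\end{equation}
holds for any observable $\phi$ that is antisymmetric under time reversal.
Timpanaro \emph{et al.} \cite{Timpanaro} (see also Refs.~\cite{VuH,Zhang})
sharpened it, under the same assumption, to
\begin{equation}
\frac{\Var[\phi]}{\av{\phi}^{2}}\ge\csch^{2}g\!\left(\frac{\av{\sigma}}{2}\right),
\label{eq:tight}
\end{equation}
where $g$ is the inverse of $x\tanh x$ on $x\ge0$. A two-valued $\sigma$ attains
Eq.~\eqref{eq:tight}, so any further gain requires more information about the
process.

For noninteracting quantum particles, stronger relations are known for particular
currents. The conventional TUR holds for steady heat transport through harmonic
junctions \cite{Saryal19}, and two-mode models have been solved at finite time
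\cite{Saryal21,Sacchi}. Brandner and Saito \cite{Brandner} found a tight bound for
steady particle currents in fermionic conductors, and other currents in coherent
transport were treated recently \cite{Tesser,Heat}. For arbitrary antisymmetric
observables at finite time, however, Eq.~\eqref{eq:tight} is to our knowledge
still the best bound in terms of $\av{\sigma}$, even in the absence of
interactions.

In this Letter, we show that no system of free fermions or free bosons in the
setting defined below can attain Eq.~\eqref{eq:tight}. The fluctuation theorem
makes the generating function of $\sigma$ real on a line in the complex plane. We
prove that, if the function is also nonnegative there, the exponent of the FTUR is
halved [see Eq.~\eqref{eq:main}]. For free fermions, this sign follows from a
Kramers pairing of eigenvalues. For bosons, the function even exceeds its Gaussian
counterpart, which halves the exponent again. Three examples show that all the
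exponents are optimal.

\emph{Model.}---We set $k_{\mathrm B}=\hbar=1$. Let $\Gamma$ be a trajectory,
$\Gamma^{\dagger}$ its reverse, and
$\sigma=\ln[\mathcal P(\Gamma)/\mathcal P(\Gamma^{\dagger})]$ the entropy
production, with $0<\av{\sigma}<\infty$. The observable satisfies
$\phi(\Gamma^{\dagger})=-\phi(\Gamma)$ and has nonzero mean and finite variance.
As in Ref.~\cite{HV}, the joint distribution then obeys
\begin{equation}
P(\sigma,\phi)=e^{\sigma}P(-\sigma,-\phi).
\label{eq:FT}
\end{equation}
Equation~\eqref{eq:FT} gives $\av{\phi}=\av{\phi\tanh(\sigma/2)}$, and the
Cauchy--Schwarz inequality yields the known relation \cite{HV,Falasco,Ray}
\begin{equation}
\frac{\Var[\phi]}{\av{\phi}^{2}}\ge\frac{\eta}{1-\eta},\qquad
\eta\equiv\left\langle\sech^{2}\frac{\sigma}{2}\right\rangle,
\label{eq:eta}
\end{equation}
with equality for $\phi\propto\tanh(\sigma/2)$. Our task is to bound $\eta$ from
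below in terms of $\av{\sigma}$.

We consider the generating function on its symmetry line,
\begin{equation}
\chi(k)\equiv\av{e^{-s\sigma}},\qquad s=\tfrac12+ik,\quad k\in\mathbb R.
\end{equation}
By Eq.~\eqref{eq:FT}, $\chi$ is real and even, and
$\eta=\av{e^{-\sigma/2}\sech(\sigma/2)}$. The Fourier representation of $\sech$
therefore gives
\begin{equation}
\eta=\int_{-\infty}^{\infty}dk\,\sech(\pi k)\,\chi(k).
\label{eq:Fourier}
\end{equation}
Integrals along this line also appear in signal detection theory \cite{Barrett}.
The distribution that saturates Eq.~\eqref{eq:tight} has $\sigma=\pm\sigma_0$, so
that $\chi(k)=\cos(k\sigma_0)/\cosh(\sigma_0/2)$ changes sign. We exclude such
behavior by the condition
\begin{equation}
\chi(k)\ge0\quad\text{for all real }k.
\label{eq:pos}
\end{equation}
Under Eq.~\eqref{eq:pos}, $\av{e^{-\sigma/2}h(\sigma)}\ge0$ for every $h$ with a
nonnegative Fourier transform. In Sec.~I of the Supplemental Material, we use such
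functions to prove $\eta\ge e^{-\av{\sigma}/2}$. A single cosine suffices for
$\eta\ge1/e$, and translates of $\sech$ cover $\eta\le1/e$. Inserting this
inequality into Eq.~\eqref{eq:eta}, we arrive at our main result,
\begin{equation}
\frac{\Var[\phi]}{\av{\phi}^{2}}\ge\frac{1}{e^{\av{\sigma}/2}-1}.
\label{eq:main}
\end{equation}
It holds for every process that satisfies Eqs.~\eqref{eq:FT} and \eqref{eq:pos}.
For $\av{\sigma}\to\infty$, the same proof gives
\begin{equation}
\frac{\Var[\phi]}{\av{\phi}^{2}}\ge\left[2\sqrt{2/e}-o(1)\right]e^{-\av{\sigma}/2},
\label{eq:asym}
\end{equation}
where $2\sqrt{2/e}>1.71$.

We now verify Eq.~\eqref{eq:pos} for free particles, in the setting of the
exchange fluctuation theorem \cite{Jarzynski,Andrieux,Timpanaro}. There are $N$
modes with annihilation operators $\hat c_i$, and they include the modes of the
reservoirs. The initial state is
\begin{equation}
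\hat\rho=e^{-\hat K}/\mathcal Z,\qquad \hat K=\sum_iK_i\,\hat c_i^{\dagger}\hat c_i,
\end{equation}
where $K_i=\beta_i(\epsilon_i-\mu_i)$ contains the inverse temperature, energy,
and chemical potential of mode $i$. The occupation numbers are measured at $t=0$
and $t=T$, with outcomes $\bm n$ and $\bm n'$. In between, the system evolves under
a Hamiltonian that is real in the occupation basis and satisfies
$\hat H(t)=\hat H(T-t)$. The propagator $\hat U$ is then a symmetric matrix in this
basis. Hence Eq.~\eqref{eq:FT} holds with $\Gamma=(\bm n,\bm n')$,
$\Gamma^{\dagger}=(\bm n',\bm n)$, and $\sigma=\sum_iK_i(n_i'-n_i)$, and
\begin{equation}
\chi(k)=\mathcal Z^{-1}\Tr\bigl[e^{-\bar s\hat K}\hat U^{\dagger}e^{-s\hat K}\hat U\bigr],
\label{eq:trace}
\end{equation}
where the bar denotes complex conjugation.

By free fermions we mean $\hat H(t)=\sum_{ij}h_{ij}(t)\hat c_i^{\dagger}\hat c_j$
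with real $h_{ij}$. Let $U=U^{\mathsf T}$ be the single-particle propagator and
$K=\mathrm{diag}(K_i)$. The Fock-space trace of a second-quantized matrix $A$ is
$\det(1+A)$ \cite{Klich}. We put $B=e^{-sK}U$. Since $\bar U=U^{\dagger}$, we have
$\bar B=e^{-\bar sK}U^{\dagger}$, and Eq.~\eqref{eq:trace} becomes
\begin{equation}
\mathcal Z\chi(k)=\det(1+\bar BB)=\det\begin{pmatrix}1&-\bar B\\ B&1\end{pmatrix}.
\label{eq:det}
\end{equation}
The block matrix commutes with the antiunitary map $(x,y)\mapsto(-\bar y,\bar x)$,
whose square is $-1$. Its nonreal eigenvalues thus come in conjugate pairs, and its
real eigenvalues have even multiplicity. The determinant is therefore nonnegative,
by the mechanism that removes the sign problem in some quantum Monte Carlo methods
\cite{Wu}. This proves Eq.~\eqref{eq:pos}, and hence Eq.~\eqref{eq:main}, for free
fermions.

More can be said about currents, $\phi=\sum_iw_i(n_i'-n_i)$ with arbitrary real
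weights $w_i$. They include heat, work, and transferred charge. Time reversal
splits such a current into two mirror-image parts, and Fermi statistics prevents
the noise of one part from canceling that of the other. In Sec.~II of the
Supplemental Material, we deduce that currents of free fermions obey
\begin{equation}
\frac{\Var[\phi]}{\av{\phi}^{2}}\ge\frac12\csch^{2}g\!\left(\frac{\av{\sigma}}{4}\right).
\label{eq:current}
\end{equation}

By free bosons we mean that $K_i>0$ and that $\hat H(t)$ is a real polynomial of
degree at most two in the $\hat c_i$ and $\hat c_i^{\dagger}$. External forces,
parametric driving, and counter-rotating couplings are all allowed. In Sec.~III of
the Supplemental Material, we prove
\begin{equation}
\chi(k)\ge e^{-(1/4+k^{2})\av{\sigma}}.
\label{eq:gauss}
\end{equation}
The right-hand side is the value of $\chi$ for a Gaussian $\sigma$. It is the
continuation to the symmetry line of the parabolic bound known for real $s$ in
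Markov steady states \cite{Gingrich}. From Eqs.~\eqref{eq:eta},
\eqref{eq:Fourier}, and \eqref{eq:gauss}, every antisymmetric observable of free
bosons obeys
\begin{equation}
\begin{gathered}
\frac{\Var[\phi]}{\av{\phi}^{2}}\ge\frac{\eta_{\mathrm G}}{1-\eta_{\mathrm G}},\\
\eta_{\mathrm G}\equiv e^{-\av{\sigma}/4}\int_{-\infty}^{\infty}dk\,
\frac{e^{-\av{\sigma}k^{2}}}{\cosh\pi k}.
\end{gathered}
\label{eq:boson}
\end{equation}

Several comments are in order. First, Eq.~\eqref{eq:main} is strictly stronger
than Eq.~\eqref{eq:tight}, and hence than Eq.~\eqref{eq:FTUR}, at every
$\av{\sigma}>0$. With $x=g(\av{\sigma}/2)$, this claim reads
$x\tanh x<2\ln\cosh x$. It holds because $\tanh$ is strictly concave, so its
integral over $[0,x]$ exceeds $\frac12x\tanh x$. Equation~\eqref{eq:boson} is
stronger still, by Jensen's inequality in $k$. Table~\ref{tab} compares the bounds.

\begin{table}[b]
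\caption{Lower bounds on $\Var[\phi]/\av{\phi}^{2}$ for small and large entropy
production.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Bound & $\av{\sigma}\to0$ & $\av{\sigma}\to\infty$\\ \hline
FTUR, Eq.~\eqref{eq:FTUR} & $2/\av{\sigma}-1$ & $2e^{-\av{\sigma}}$\\
Tight FTUR, Eq.~\eqref{eq:tight} & $2/\av{\sigma}-2/3$ & $4e^{-\av{\sigma}}$\\
Fermions, Eqs.~\eqref{eq:main}, \eqref{eq:asym} & $2/\av{\sigma}-1/2$ & $1.71\,e^{-\av{\sigma}/2}$\\
Fermion currents, Eq.~\eqref{eq:current} & $2/\av{\sigma}-1/3$ & $2e^{-\av{\sigma}/2}$\\
Bosons, Eq.~\eqref{eq:boson} & $2/\av{\sigma}$ & $\sqrt{\pi/\av{\sigma}}\,e^{-\av{\sigma}/4}$
\end{tabular}
\end{ruledtabular}
\end{table}

Second, Eq.~\eqref{eq:main} can be written as
$\av{\sigma}\ge2\ln(1+\av{\phi}^{2}/\Var[\phi])$. At high precision, it certifies
asymptotically twice as much dissipation as Eq.~\eqref{eq:tight}. If all modes
share a temperature $\mathcal T$ and $\mu_i=0$, then $\mathcal T\av{\sigma}$ is the
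mean work, so the work form of the FTUR \cite{HV} improves in the same way.

Third, $\chi$ is multiplicative for independent systems and linear in mixtures.
Equation~\eqref{eq:main} thus extends to joint observables of uncoupled fermions
and bosons, and to averages over static disorder.

Like the FTUR, all of these bounds concern the total entropy production and are
exponential in it. They do not replace the relations for steady currents
\cite{Saryal19,Brandner}, which are more informative at long times. We now turn to
their equality conditions.

\emph{Example 1.}---We take two fermionic modes with $K_1=-K_2=\alpha>0$ and
$\hat H=(\pi/2T)(\hat c_1^{\dagger}\hat c_2+\hat c_2^{\dagger}\hat c_1)$. The
evolution swaps the two occupations, as in the engine studied in
Ref.~\cite{Timpanaro}. For the transferred charge $\phi=n_1'-n_1=n_2-n_1$, we have
$\sigma=2\alpha\phi$, $\av{\phi}=\tanh(\alpha/2)$, and
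$\Var[\phi]=\frac12\sech^{2}(\alpha/2)$. Therefore,
\begin{equation}
\av{\sigma}=2\alpha\tanh\frac{\alpha}{2},\qquad
\frac{\Var[\phi]}{\av{\phi}^{2}}=\frac12\csch^{2}\frac{\alpha}{2},
\label{eq:swap}
\end{equation}
and Eq.~\eqref{eq:current} is an equality at every $\av{\sigma}$. No free-fermion
device has a more precise current at the same dissipation, however many modes it
uses.

The example also limits how far Eq.~\eqref{eq:main} could be improved. The
convexity of the exponential gives
\[
e^{\av{\sigma}/2}-1\le(e^{\alpha}-1)\tanh\frac{\alpha}{2}\le4\sinh^{2}\frac{\alpha}{2}.
\]
Hence the relative variance in Eq.~\eqref{eq:swap} is at most twice the bound of
Eq.~\eqref{eq:main}. By Eq.~\eqref{eq:asym}, the gap falls below a factor of $1.17$
at large $\av{\sigma}$. In particular, the exponent $1/2$ is optimal.

\emph{Example 2.}---We next take one bosonic mode pushed by a time-symmetric
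force, $\hat H=\epsilon\hat c^{\dagger}\hat c+\lambda(t)(\hat c+\hat c^{\dagger})$.
The evolution is a rotation and a displacement in phase space, and the strength of
the force can be tuned to give any $\av{\sigma}$. Equation~\eqref{eq:overlap} of
the Supplemental Material reduces to
\begin{equation}
\chi(k)=\exp\left[-\av{\sigma}\,\frac{\cosh(K/2)-\cos kK}{K\sinh(K/2)}\right].
\end{equation}
In the classical limit $K\to0$ at fixed $\av{\sigma}$, this tends to the right-hand
side of Eq.~\eqref{eq:gauss}, and $\eta\to\eta_{\mathrm G}$ by dominated
convergence. The observable $\tanh(\sigma/2)$ then saturates Eq.~\eqref{eq:boson},
which is thus optimal at every $\av{\sigma}$.

A third example, in Sec.~IV of the Supplemental Material, shows that fermions with
a number-conserving interaction come arbitrarily close to Eq.~\eqref{eq:tight}. The
restriction to free particles therefore cannot be dropped. Within our setting, a
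violation of Eq.~\eqref{eq:main} by number-conserving fermions is a witness of
interactions.

\emph{Conclusion.}---We have shown that a sign condition on the generating function
halves the exponent of the FTUR, and that free fermions and free bosons satisfy it.
To reach a small relative variance $\delta$, the least entropy production is, to
leading order, $\ln(1/\delta)$ with interactions, $2\ln(1/\delta)$ for free
fermions, and $4\ln(1/\delta)$ for free bosons. The bounds for fermionic currents
and for bosons are exactly optimal. For nonlinear fermionic observables, we have
located the optimum within a factor of two but have not found its exact value.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material for\\
``Fluctuation Theorem Uncertainty Relations for Free Fermions and Bosons''}
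\end{center}

Here we give the proofs of the inequalities stated in the Letter, followed by the
third example.

\section{Uncertainty relation from positivity}

We assume Eqs.~\eqref{eq:FT} and \eqref{eq:pos}. Let $u=\sigma/2$, and define a
measure $m$ on the real line by $\int F\,dm\equiv\av{e^{-u}F(u)}$. By
Eq.~\eqref{eq:FT}, $m$ is symmetric. For even $F$, we therefore have
$\int F\,dm=\av{F(u)\sech u}$. In particular,
\begin{equation}
\int\cosh u\,dm=1,\qquad \int u\sinh u\,dm=\frac{\av{\sigma}}{2},\qquad
\int\sech u\,dm=\eta,\qquad \int\cos(2ku)\,dm=\chi(k).
\label{eq:moments}
\end{equation}
We put $b\equiv-\ln\eta>0$ and show that $\av{\sigma}/2\ge b$. The use of test
functions with nonnegative Fourier transform is borrowed from linear programming
bounds for packings \cite{Cohn}.

\subsection{The case $\eta\ge1/e$}

Here $0<b\le1$. We define the even function
\begin{equation}
F(u)\equiv\sech u+\eta\,[u\sinh u-(1+b)\cosh u].
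\end{equation}
Equation~\eqref{eq:moments} gives $\int F\,dm=\eta(\av{\sigma}/2-b)$. Moreover,
$F(0)=1-(1+b)e^{-b}>0$. It is thus enough to prove
\begin{equation}
F(u)\ge F(0)\cos\kappa u,\qquad \kappa\equiv2/\sqrt b,
\label{eq:minorant}
\end{equation}
because then $\int F\,dm\ge F(0)\chi(\kappa/2)\ge0$.

Let
\[
W\equiv F''+\kappa^{2}F=(1+4/b)F-2\sech^{3}u+2\eta\cosh u .
\]
Solving this equation for $F$ with $F'(0)=0$ and integrating by parts, we find for
$u\ge0$
\begin{equation}
\kappa^{2}\,[F(u)-F(0)\cos\kappa u]=W(0)(1-\cos\kappa u)
+\int_0^{u}dv\,[1-\cos\kappa(u-v)]\,W'(v).
\end{equation}
Equation~\eqref{eq:minorant} follows once we show $W(0)\ge0$ and $W'\ge0$ on
$(0,\infty)$. For the first claim,
\[
\frac{b}{\eta}W(0)=4(e^{b}-1-b)-b(e^{b}-1+b)=\sum_{n\ge3}\frac{4-n}{n!}\,b^{n}
\ge b^{3}\sum_{n\ge3}\frac{4-n}{n!}=(3e-8)\,b^{3}>0,
\]
where we used $b\le1$. For the second claim, let $\tau=\tanh^{2}u$. Since
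$u\coth u=1+\tau/3+\tau^{2}/5+\cdots\ge1+\tau/3$, we have
\begin{equation}
\frac{W'(u)}{\sinh u}=\left(1+\frac4b\right)\left[\eta(u\coth u-b)-(1-\tau)\right]
+6(1-\tau)^{2}+2\eta\ \ge\ G_0-G_1\tau+6\tau^{2},
\label{eq:Wprime}
\end{equation}
with
\[
G_0=5-(1+b)e^{-b}-4\int_0^1dy\,e^{-by},\qquad
G_1=12-\left(1+\frac4b\right)\left(1+\frac{\eta}{3}\right).
\]
The function $G_0$ is concave in $b$, because
\[
\frac{d^{2}G_0}{db^{2}}=(1-b)e^{-b}-4\int_0^1dy\,y^{2}e^{-by}
\le\left(1-b-\frac43\right)e^{-b}<0 .
\]
It equals $0$ at $b=0$ and $1+2/e$ at $b=1$, so $G_0\ge1.73\,b$. Next, $\eta\ge1/e$
gives $1+\eta/3>1.12$, and hence $G_1\le10.88-4.48/b$. The function
$6.4\sqrt b+4.48/b$ decreases on $(0,1]$ and equals $10.88$ at $b=1$, so
$G_1\le6.4\sqrt b$. The right-hand side of Eq.~\eqref{eq:Wprime} is therefore at
least
\[
1.73\,b-6.4\sqrt b\,\tau+6\tau^{2}\ge\left(1.73-\frac{6.4^{2}}{24}\right)b>0 .
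\]
This completes the first case.

\subsection{The case $\eta\le1/e$}

For $x\ge0$, we define
\begin{equation}
M(x)\equiv\int\sech(u-x)\,dm=\int_{-\infty}^{\infty}dk\,\sech(\pi k)\chi(k)\cos(2kx),
\qquad R(x)\equiv M(x)\cosh x .
\label{eq:M}
\end{equation}
Note that $M(0)=\eta$. Symmetrizing the first integrand in $u$ gives
\begin{equation}
R(x)=\av{\omega_x},\qquad \omega_x\equiv\frac{\cosh^{2}x}{\sinh^{2}u+\cosh^{2}x}.
\end{equation}
Thus $R$ is positive and increases to $1$. The substitution $y=\tanh x$ shows that
$\int_0^{\infty}dx\,(1-\omega_x)=u\tanh u$, so
\begin{equation}
\frac{\av{\sigma}}{2}=\int_0^{\infty}dx\,[1-R(x)].
\label{eq:repr}
\end{equation}
This is a form of the integral representation of relative entropy by
$\chi^{2}$ divergences \cite{Nishiyama}. We need three estimates of $R$.

(i) Since $\chi\ge0$, Eq.~\eqref{eq:M} gives $M(x)\le M(0)$, that is,
\begin{equation}
R(x)\le\eta\cosh x .
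\label{eq:est1}
\end{equation}

(ii) For $0<z<1$, the Poisson kernel $1+2\sum_{n\ge1}(-z)^{n}\cos n\vartheta$ is
positive. By Eq.~\eqref{eq:M}, $M(0)+2\sum_{n\ge1}(-z)^{n}M(nx)\ge0$. As
$M(y)\le\sech y$, we may let $z\to1$ for $x>0$ and obtain
\[
M(x)\le\frac{\eta}{2}+\sum_{n\ge1}\bigl[M(2nx)-M((2n+1)x)\bigr].
\]
For $0<y<y'$, the monotonicity of $R$ gives
\[
M(y)-M(y')\le R(y)(\sech y-\sech y')\le2(e^{-y}-e^{-y'}).
\]
The sum is thus at most $2v^{2}/(1+v)$, where $v=e^{-x}$. Hence
\begin{equation}
R(x)\le\frac{\eta}{2}\cosh x+\frac{v(1+v^{2})}{1+v}.
\label{eq:est2}
\end{equation}

(iii) By Jensen's inequality,
$R'=2\tanh x\,\av{\omega_x(1-\omega_x)}\le2R(1-R)$. Dividing by $2R$ and
integrating, we find
\begin{equation}
\int_{x_0}^{\infty}dx\,(1-R)\ge-\frac12\ln R(x_0).
\label{eq:est3}
\end{equation}

We now take $0<x_1\le x_0$, write $v_j=e^{-x_j}$, and choose $v_0=\eta/2$. Then
\[
x_0=b+\ln2,\qquad \frac{\eta}{2}\sinh x_0=\frac{1-v_0^{2}}{2},\qquad
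R(x_0)\le\frac{(1+v_0^{2})(1+3v_0)}{2(1+v_0)},
\]
where the last inequality is Eq.~\eqref{eq:est2}. In Eq.~\eqref{eq:repr}, we use
Eq.~\eqref{eq:est1} on $[0,x_1]$, Eq.~\eqref{eq:est2} on $[x_1,x_0]$, and
Eq.~\eqref{eq:est3} beyond $x_0$. With
\[
\Phi(v)\equiv\int_0^{v}dy\,\frac{1+y^{2}}{1+y}=\frac{v^{2}}{2}-v+2\ln(1+v),
\]
the result is
\[
\frac{\av{\sigma}}{2}-b\ge\frac{3\ln2-1}{2}-\frac{\eta}{2}\sinh x_1-\Phi(v_1)
+\frac{v_0^{2}-\ln(1+v_0^{2})}{2}
+\left[\Phi(v_0)-\frac12\ln\frac{1+3v_0}{1+v_0}\right].
\]
The fourth term is nonnegative. The bracket vanishes at $v_0=0$, and its derivative
is at least $3v_0/[(1+v_0)(1+3v_0)]\ge v_0$ for $v_0\le1/5$. The bracket is
therefore at least $v_0^{2}/2=\eta^{2}/8$. For every $v_1\in[\eta/2,1)$, we obtain
\begin{equation}
\frac{\av{\sigma}}{2}-b\ge\frac{3\ln2-1}{2}
-\frac{\eta}{4}\left(\frac{1}{v_1}-v_1\right)-\Phi(v_1)+\frac{\eta^{2}}{8}.
\label{eq:master}
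\end{equation}

We first choose $v_1=1/3$. We have $(3\ln2-1)/2>0.539$ and $\Phi(1/3)<0.298$. The
remaining terms equal $-(2\eta/3-\eta^{2}/8)$, and $2\eta/3-\eta^{2}/8$ increases
on $(0,1/e]$ to a value below $0.229$. The right-hand side of
Eq.~\eqref{eq:master} is thus positive. Together with the first case, this proves
Eq.~\eqref{eq:main}.

Choosing instead $v_1=\sqrt{\eta}/2$ and using $\Phi(v_1)\le v_1$, we find
\begin{equation}
\eta\,e^{\sqrt{\eta}}\ge2\sqrt{2/e}\;e^{-\av{\sigma}/2}\qquad(\eta\le1/e).
\end{equation}
Since $\Var[\phi]/\av{\phi}^{2}\ge\eta$, this proves Eq.~\eqref{eq:asym}.

\section{Currents of free fermions}

Let $w=\mathrm{diag}(w_i)$, $f=(1+e^{K})^{-1}$, and $X=U^{\dagger}wU-w$. We write
$\tr$ for the single-particle trace. The initial state is diagonal in the
occupation basis. The first two moments of $\phi$ are therefore those of the second
quantization of $X$, and Wick's theorem gives
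\begin{equation}
\av{\phi}=\tr(fX),\qquad \Var[\phi]=\tr[fX(1-f)X].
\end{equation}

We define the antiunitary map $\theta\psi\equiv U^{\dagger}\bar\psi$. From
$U^{\mathsf T}=U$, it follows that $\theta^{2}=1$ and that
$\theta A\theta=U^{\dagger}AU$ for every real diagonal $A$. Hence
$\theta X\theta=-X$. Let $X=X_+-X_-$ be the decomposition into positive and
negative parts, supported on the subspaces $\mathcal H_{\pm}$. Then
$X_-=\theta X_+\theta$, and $\theta$ exchanges $\mathcal H_+$ and $\mathcal H_-$.
We put $\tilde f=\theta f\theta=U^{\dagger}fU$ and denote the compressions of $f$
and $\tilde f$ to $\mathcal H_{\pm}$ by $f_{\pm}$ and $\tilde f_{\pm}$.

Let $Y$ be the second quantization of $X_+$ on the Fock space over $\mathcal H_+$.
Let $\mathsf A$ and $\mathsf B$ be its distributions in the Gaussian states with
one-particle matrices $f_+$ and $\tilde f_+$, respectively. Their means and
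variances are
\[
\mu_{\mathsf A}=\tr(fX_+),\quad \mu_{\mathsf B}=\tr(fX_-),\quad
V_{\mathsf A}=\tr[fX_+(1-f)X_+],\quad V_{\mathsf B}=\tr[fX_-(1-f)X_-],
\]
where we used $\theta$ to rewrite the expressions for $\mathsf B$. Since
$X_+X_-=0$, we obtain
\begin{equation}
\av{\phi}=\mu_{\mathsf A}-\mu_{\mathsf B},\qquad
\Var[\phi]=V_{\mathsf A}+V_{\mathsf B}+2\tr(fX_+fX_-)\ge V_{\mathsf A}+V_{\mathsf B}.
\label{eq:split}
\end{equation}
The inequality holds because $fX_+f$ and $X_-$ are positive semidefinite.

Next we bound the entropy production. The relative entropy of two Gaussian states
with one-particle matrices $f$ and $f'$ is
\[
D(f\|f')=\tr\bigl\{f(\ln f-\ln f')+(1-f)[\ln(1-f)-\ln(1-f')]\bigr\}.
\]
In particular, $D(f\|\tilde f)=\tr[f(U^{\dagger}KU-K)]=\av{\sigma}$. Quantum
relative entropy does not increase under completely positive trace-preserving maps
\cite{Lindblad}. We apply this fact to $f\oplus(1-f)$ and
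$\tilde f\oplus(1-\tilde f)$, with the map that removes all off-diagonal blocks of
the decomposition $\mathcal H_+\oplus\mathcal H_-\oplus\ker X$. Dropping the
nonnegative contribution of $\ker X$ gives
\begin{equation}
\av{\sigma}\ge D(f_+\|\tilde f_+)+D(f_-\|\tilde f_-)
=D(f_+\|\tilde f_+)+D(\tilde f_+\|f_+)\ge J,
\label{eq:J}
\end{equation}
where $J$ is the sum of the two Kullback--Leibler divergences between $\mathsf A$
and $\mathsf B$. The equality follows by conjugation with $\theta$. The last step
is monotonicity under the measurement of $Y$.

Finally, we use the doubling argument developed for hysteretic uncertainty
relations \cite{Proesmans,Potts,Francica}. We draw a fair sign $\varepsilon$, and
then draw $Y$ from $\mathsf A$ if $\varepsilon=1$ and from $\mathsf B$ if
$\varepsilon=-1$. With the reversal $\varepsilon\to-\varepsilon$, this auxiliary
process obeys Eq.~\eqref{eq:FT} and has mean entropy production $J/2$. The
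antisymmetric observable $\varepsilon[Y-(\mu_{\mathsf A}+\mu_{\mathsf B})/2]$ has
mean $(\mu_{\mathsf A}-\mu_{\mathsf B})/2$ and variance
$(V_{\mathsf A}+V_{\mathsf B})/2$. Equation~\eqref{eq:tight} therefore yields
\[
\frac{V_{\mathsf A}+V_{\mathsf B}}{(\mu_{\mathsf A}-\mu_{\mathsf B})^{2}}
\ge\frac12\csch^{2}g(J/4).
\]
The right-hand side decreases with $J$. Combining this inequality with
Eqs.~\eqref{eq:split} and \eqref{eq:J} proves Eq.~\eqref{eq:current}.

\section{Generating function of free bosons}

\subsection{Phase-space representation}

We use the standard description of Gaussian operators \cite{Weedbrook}. The
quadrature vector $\hat\xi=(\hat q_1,\hat p_1,\dots,\hat q_N,\hat p_N)$ evolves as
$\hat U^{\dagger}\hat\xi\hat U=S\hat\xi+d$. Here $d$ is real, and $S$ is real and
symplectic with respect to the form $\Omega$. In this section, $K$, $C$, and $r$
are the diagonal $2N\times2N$ matrices that carry, twice for each mode, the entries
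\begin{equation}
K_i,\qquad C_i\equiv\coth\frac{sK_i}{2},\qquad
r_i\equiv\mathrm{Re}\,C_i=\frac{\sinh(K_i/2)}{2|\sinh(sK_i/2)|^{2}}>0 .
\end{equation}
The operator $\hat\rho^{s}$ is Gaussian with complex covariance matrix $C/2$, and
$|\Tr\hat\rho^{s}|^{2}=\prod_ir_i=\sqrt{\det r}$. Equation~\eqref{eq:trace} is the
overlap of $\hat U\hat\rho^{\bar s}\hat U^{\dagger}$ and $\hat\rho^{s}$.
Integrating the product of their characteristic functions gives
\[
\chi(k)=\sqrt{\det r/\det V}\;e^{-d^{\mathsf T}V^{-1}d/2},\qquad
V\equiv\tfrac12(S\bar CS^{\mathsf T}+C).
\]
Since $\mathrm{Re}\,V$ is positive definite, $V$ is invertible and $\chi$ never
vanishes. Because $\chi$ is real and continuous with $\chi(0)>0$, it is positive.
Using $\det S=1$, we find
\begin{equation}
-\ln\chi(k)=\frac12\ln|\det E|+\frac12\,\mathrm{Re}\,(d^{\mathsf T}V^{-1}d),\qquad
E\equiv\frac12\,r^{-1/2}(S\bar C+CS^{-\mathsf T})\,r^{-1/2}.
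\label{eq:overlap}
\end{equation}

We split $S=S^{+}+S^{-}$ into the parts that commute and anticommute with $\Omega$.
Then $S^{-\mathsf T}=\Omega^{\mathsf T}S\Omega=S^{+}-S^{-}$. The $2\times2$ blocks
$S^{+}_{ij}$ and $S^{-}_{ij}$ are orthogonal in the Frobenius inner product. With
$p^{\pm}_{ij}\equiv\frac12\|S^{\pm}_{ij}\|^{2}$, we have
$\det S_{ij}=p^{+}_{ij}-p^{-}_{ij}$, and $S\Omega S^{\mathsf T}=\Omega$ gives
\begin{equation}
\sum_j(p^{+}_{ij}-p^{-}_{ij})=1 .
\label{eq:sumrule}
\end{equation}

Let $\nu_i\equiv\frac12\coth(K_i/2)=\av{n_i}+\frac12$. The final occupations are
$\av{n_i'}+\frac12=\sum_j(p^{+}_{ij}+p^{-}_{ij})\nu_j+\frac12|d_i|^{2}$, where
$d_i$ is the two-component displacement of mode $i$. With
Eq.~\eqref{eq:sumrule}, this gives
\[
\av{\sigma}=\sum_{ij}K_i\bigl[p^{+}_{ij}(\nu_j-\nu_i)+p^{-}_{ij}(\nu_j+\nu_i)\bigr]
+\frac12d^{\mathsf T}Kd .
\]
Since $\hat U$ is symmetric, $\hat U^{\dagger}$ has the same transition
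probabilities and thus the same $\av{\sigma}$. Passing to $\hat U^{\dagger}$
replaces $p^{\pm}_{ij}$ by $p^{\pm}_{ji}$ and $d$ by $-S^{-1}d$. Averaging the two
expressions, we obtain $\av{\sigma}=\sigma_{\mathrm I}+\sigma_{\mathrm{II}}$, where
\begin{align}
\sigma_{\mathrm I}&\equiv\frac12\sum_{ij}\bigl[p^{+}_{ij}(K_i-K_j)(\nu_j-\nu_i)
+p^{-}_{ij}(K_i+K_j)(\nu_j+\nu_i)\bigr],\\
\sigma_{\mathrm{II}}&\equiv\frac14\,d^{\mathsf T}(K+S^{-\mathsf T}KS^{-1})\,d .
\end{align}

\subsection{Derivation of the bound}

We bound the two terms of Eq.~\eqref{eq:overlap} by $|s|^{2}\sigma_{\mathrm I}$ and
$|s|^{2}\sigma_{\mathrm{II}}$, respectively. Both steps use, for real $y$,
\begin{equation}
2\left|\sinh\frac{sy}{2}\right|^{2}=\cosh\frac y2-\cos ky\le|s|^{2}\,y\sinh\frac y2 .
\label{eq:scalar}
\end{equation}
This is the sum of $\cosh(y/2)-1\le(y/4)\sinh(y/2)$ and
$1-\cos ky\le k^{2}y^{2}/2\le k^{2}y\sinh(y/2)$.

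The blocks of $E$ are
\[
E_{ij}=\frac{(C_i+\bar C_j)S^{+}_{ij}-(C_i-\bar C_j)S^{-}_{ij}}{2\sqrt{r_ir_j}} .
\]
Using $|C_i\pm\bar C_j|^{2}=|C_i\mp C_j|^{2}\pm4r_ir_j$ and
Eq.~\eqref{eq:sumrule}, we find
\[
\frac12\|E\|^{2}-N=\sum_{ij}
\frac{p^{+}_{ij}|C_i-C_j|^{2}+p^{-}_{ij}|C_i+C_j|^{2}}{4r_ir_j}.
\]
The addition formula for $\coth$ and Eq.~\eqref{eq:scalar} give
\[
\frac{|C_i\mp C_j|^{2}}{4r_ir_j}
=\frac{|\sinh[s(K_i\mp K_j)/2]|^{2}}{\sinh(K_i/2)\sinh(K_j/2)}
\le|s|^{2}(K_i\mp K_j)(\nu_j\mp\nu_i).
\]
Applying $\ln x\le x-1$ to the $2N$ eigenvalues of $E^{\dagger}E$, we conclude that
\begin{equation}
\frac12\ln|\det E|\le\frac12\left(\frac12\|E\|^{2}-N\right)\le|s|^{2}\sigma_{\mathrm I}.
\label{eq:termI}
\end{equation}

For the second term, we write $V=V_1+iV_2$ with real symmetric $V_1$ and $V_2$, so
that $V_1=\frac12(SrS^{\mathsf T}+r)$. Then
\[
\mathrm{Re}\,(V^{-1})=(V_1+V_2V_1^{-1}V_2)^{-1}\le V_1^{-1}
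\le\frac12(S^{-\mathsf T}r^{-1}S^{-1}+r^{-1}),
\]
where the last step is the convexity of the matrix inverse.
Equation~\eqref{eq:scalar} gives $r^{-1}\le|s|^{2}K$. Hence
\begin{equation}
\frac12\,\mathrm{Re}\,(d^{\mathsf T}V^{-1}d)\le|s|^{2}\sigma_{\mathrm{II}}.
\label{eq:termII}
\end{equation}
Adding Eqs.~\eqref{eq:termI} and \eqref{eq:termII}, with $|s|^{2}=1/4+k^{2}$,
proves Eq.~\eqref{eq:gauss}. In Example 2, $S$ is a rotation, so $V$ equals $r$,
$|\det E|=1$, and $\av{\sigma}=K|d|^{2}/2$. This gives the formula quoted there.

\section{Example 3: Interacting fermions}

We take one fermionic mode with $K_0=\alpha>0$ and $L$ auxiliary modes with
$K_i=0$. For each $\ell$, we pair as many configurations as possible that have
$n_0=1$ and $\ell$ auxiliary particles with configurations that have $n_0=0$ and
$\ell+1$ auxiliary particles. Because the binomial coefficients are unimodal, the
number of pairs is
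\[
\sum_{\ell=0}^{L-1}\min\left\{\binom{L}{\ell},\binom{L}{\ell+1}\right\}
=2^{L}-\binom{L}{\lfloor L/2\rfloor}\equiv2^{L}q_L ,
\]
and $q_L\to1$ as $L\to\infty$.

Let $\hat\Pi$ be the permutation matrix that exchanges the members of each pair and
fixes all other configurations. The Hamiltonian $\hat H=(\pi/2T)\hat\Pi$ is real
and time independent, and it conserves the particle number. It generates
$\hat U=-i\hat\Pi$. The entropy production equals $\pm\alpha$ with probabilities
$q_Le^{\pm\alpha/2}/[2\cosh(\alpha/2)]$ and vanishes otherwise. For the current
$\phi=n_0'-n_0$, we obtain
\begin{equation}
\av{\sigma}=q_L\,\alpha\tanh\frac{\alpha}{2},\qquad
\frac{\Var[\phi]}{\av{\phi}^{2}}=\frac{1}{q_L}\coth^{2}\frac{\alpha}{2}-1 .
\end{equation}
As $L\to\infty$, these values saturate Eq.~\eqref{eq:tight}. For large $L$, they
therefore violate both Eq.~\eqref{eq:main} and Eq.~\eqref{eq:current}.

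\end{document}
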